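\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\wD}{\widetilde D}
\newcommand{\hD}{\widehat D}
\newcommand{\ve}{\varepsilon}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ms}{\mathfrak s}
\newcommand{\ma}{\mathfrak a}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title[Canonical frames and base points]{Canonical frames and base points for corank 2 distributions with maximal first Kronecker index}
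\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct canonical frames and determine the maximally symmetric models for $(2k+1,2k+3)$-distributions $D$, $k\geq2$, with maximal first Kronecker index. Kry\'nski and Zelenko did this assuming that the subdistribution $\wD$ spanned by the kernels of the associated pencil satisfies $\wD^2=D$. The iterated brackets of $\wD$ define a linear system of binary forms of degree $k-1$, and we assume only that this system has no base points. In particular, $\wD$ need not be bracket generating. The symmetry bounds of Kry\'nski and Zelenko remain valid. Our assumption is optimal: every linear system with a base point comes from a distribution with an infinite-dimensional symmetry algebra. In the presence of base points the bounds fail even for finite-dimensional algebras. For analytic distributions with simple base points, the largest finite dimension at generic points is $8k/3+O(1)$. The main tool is a cubic invariant, which also gives all maximally symmetric models in closed form.
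\end{abstract}

\maketitle

\section{Introduction}

\subsection{Corank 2 distributions and their symbols}
Throughout, $D$ is a subbundle of rank $2k+1$ in the tangent bundle of a manifold $M$ of dimension $2k+3$, or a \emph{$(2k+1,2k+3)$-distribution} for short. For any distribution $E$ we write $E^j(q)$ for the span at $q$ of all brackets of length at most $j$ of its sections. We assume that $D^2=TM$. The \emph{symbol} of $D$ at $q$ is the graded Lie algebra $D(q)\oplus T_qM/D(q)$. It is encoded by the pencil of $2$-forms $p([\cdot,\cdot])$ on $D(q)$, where $p$ runs over the annihilator of $D(q)$. We always impose the generic condition
\begin{itemize}
\item[(G1)] the pencil has maximal first Kronecker index at every point, i.e.\ it consists of a single Kronecker block.
\end{itemize}
Then the form corresponding to $p\neq0$ has a one-dimensional kernel, spanned by a vector $X_p$. These kernels span a subdistribution $\wD$ of rank $k+1$ with $\wD^2\subset D$; see \cite[Section 1]{KZ}. The manifolds that carry such distributions are described in \cite{JZ}.

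The symbol alone gives no bound on the symmetries, because its Tanaka prolongation is infinite-dimensional \cite{DR}. For $k=1$ Cartan \cite{Cartan} found a dichotomy. Either $\wD$ is integrable and the symmetry algebra is infinite-dimensional, or $\wD^2=D$ and its dimension is at most $14$. For $k\geq 2$ Kry\'nski and Zelenko \cite{KZ} assumed that
\begin{itemize}
\item[(G2)] $\wD^2=D$.
\end{itemize}
They constructed canonical frames over open dense sets, in three separate cases. They proved that the dimension of the symmetry algebra is at most
\begin{equation}\label{nu}
\nu(k)=\begin{cases}9,&k=2,\\ 2k+7,&k\equiv1\pmod 4,\\ 2k+6,&\text{otherwise},\end{cases}
\end{equation}
and they classified the extremal distributions. More recently, Doubrov and Zelenko \cite{DZ} proved that the symmetry algebra of an analytic distribution is finite-dimensional if the distribution is controllable by regular abnormal extremals. In our class this is the case of bracket generating $\wD$; see also the closing remarks of \cite{DR}.

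\subsection{Genericity assumptions and description of main results}
From now on $k\geq2$. The space $D(q)/\wD(q)$ can be identified with the space of binary forms of degree $k-1$. Hence
\[
W_j(q)=\bigl(\wD^j(q)\cap D(q)\bigr)/\wD(q)\quad(j\geq 2),\qquad W(q)=\bigcup_jW_j(q)
\]
are linear systems on the projective line. Their \emph{base points} are the common complex roots of their elements. Let $b_j(q)$ and $b(q)$ be the numbers of base points, counted with multiplicity; for the zero system we set this number to $\infty$. Intrinsically, a complex covector $p$ gives a base point of $W(q)$ if and only if $X_p$ commutes in the symbol with all the spaces $\wD^j(q)\cap D(q)$. We replace (G2) by
\begin{itemize}
\item[(G3)] $b\equiv0$.
\end{itemize}
Condition (G2) says that $W_2$ contains all forms, and $\wD$ is bracket generating when $W$ contains all forms. For (G3), two coprime forms are enough. For example, there are distributions satisfying (G3) for which $\wD$ has $k-2$ independent first integrals (see Section~\ref{sec:cubic}). Our results are as follows.

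\smallskip
{\bf 1) Canonical frames} (Theorem \ref{thm:frame}). Under (G3) there is a canonical frame on a principal bundle of dimension $2k+8$ over an open dense subset of $M$. The construction has no case distinctions. If $b_2\equiv0$, and in particular under (G2), the frame is defined over all of $M$.

\smallskip
{\bf 2) Symmetry bounds and models} (Theorem \ref{thm:max}). Under (G3) the bound \eqref{nu} remains valid on this set, and no new extremal distributions appear. The extremal distributions are left-invariant distributions $D_F$ attached to explicit symmetric polynomials $F(r,s,t)$. For instance, the unique model for $k\equiv1\pmod4$ is given by
\[
F=\bigl((r-s)(s-t)(t-r)\bigr)^{(k-1)/2}.
\]

{\bf 3) Optimality of (G3)} (Theorem \ref{thm:sharp}). Every linear system with a base point is the system $W$ of a distribution with an infinite-dimensional symmetry algebra. So (G3) is the weakest condition on $W$ that forces finite dimension.

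\smallskip
{\bf 4) Distributions with base points} (Theorem \ref{thm:base}). One might hope that \eqref{nu} holds for every finite-dimensional symmetry algebra once $\wD$ is not integrable. This is false for all $k\geq13$. For analytic distributions with simple base points, the largest finite dimension at generic points lies between $8k/3-2$ and $8k/3+6$.

\smallskip
For multiple base points we obtain only a quadratic upper bound, which we do not claim to be sharp. The case of integrable $\wD$ is not treated.

We do not use the symplectification procedure of \cite{KZ}. Instead we apply the first step of Tanaka's prolongation \cite{Tanaka} to the flag $\wD\subset D\subset TM$. Its symbol is in general neither constant nor generated in degree $-1$; symbols of this kind are also treated in \cite{DZ}. The key observation is that this symbol is determined by a cubic form. Graded Lie algebras attached to cubic forms occur in the work of Hwang and Manivel \cite{HM} and of Hwang and Li \cite{HL} on lines in contact manifolds, and our algebras are subalgebras of theirs.

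\section{The cubic invariant}\label{sec:cubic}

\subsection{A model of the symbol}
Let $\cP_n$ be the space of real binary forms of degree $n$, written as polynomials in $t$ of degree at most $n$. Let $\ve_r$ be evaluation at $t=r$. Put
\begin{equation}\label{model}
X=\cP_k^*,\quad Y=\cP_{k-1},\quad Z=\cP_1^*,\qquad [x,y](\zeta)=x(\zeta y)\quad(\zeta\in\cP_1),
\end{equation}
and $\mm=X\oplus Y\oplus Z$. In monomial bases \eqref{model} is the Kronecker normal form. So (G1) means that the symbol of $D$ is $(X\oplus Y)\oplus Z$, with \eqref{model} as the only nonzero brackets \cite[Proposition 1]{KZ}. The subspace $X$ corresponds to $\wD$, and the vectors $\ve_r$ correspond to the vectors $X_p$. Note that $[\ve_r,y]=y(r)\ve_r|_{\cP_1}$, and that $[X,y]=Z$ for every $y\neq0$.

Let $G\subset GL(X)\times GL(Y)\times GL(Z)$ be the group preserving \eqref{model}. Every automorphism of $\cP_1$ extends to an element of $G$. An element acting trivially on $\cP_1$ preserves all the lines $\R\ve_r\subset X$, so it is scalar on $X$. Hence $G\cong GL_2(\R)\times\R^*$. Its Lie algebra $\mg$ is the sum of $\msl_2$ and a center, which acts on $X,Y,Z$ by scalars $\alpha,\beta,\alpha+\beta$. Let $\pi\colon P\to M$ be the principal $G$-bundle of graded isomorphisms
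\[
u\colon X\oplus Y\oplus Z\to \wD(q)\oplus D(q)/\wD(q)\oplus T_qM/D(q)
\]
that preserve the bracket \eqref{model}. Then $\dim P=2k+8$.

For $\phi\in\cP_{2k-1}^*$ define $\hat\phi\colon Y\to X$ by $\hat\phi(y)(g)=\phi(yg)$. For a subspace $W\subset Y$ put $\ma(W)=\{\phi:\hat\phi(W)=0\}$.

\begin{lemma}\label{lem:hankel}
\begin{enumerate}
\item The map $\Hom(Y,X)\to\Hom(\wedge^2Y,Z)$ sending $f$ to $[fy,y']+[y,fy']$ is onto, and its kernel consists of the maps $\hat\phi$.
\item If $W\neq0$ has greatest common divisor $h\in\cP_b$, then $W\cdot\cP_k=h\cP_{2k-1-b}$. In particular, $\ma(W)$ depends only on $h$, and $\dim\ma(W)=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $B_{i,j}=f(t^i)(t^j)$. The kernel is given by $B_{i,j}=B_{j,i}$ and $B_{i,j+1}=B_{j,i+1}$ for $i,j\leq k-1$. This says that $B_{i,j}$ depends only on $i+j$, i.e.\ that $f=\hat\phi$. The kernel has dimension $2k$, so the rank is $k(k-1)=\dim\Hom(\wedge^2Y,Z)$.

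(2) Put $m=k-1-b$. The case $m=0$ is clear. Otherwise $W/h$ contains two coprime forms $y,y'\in\cP_m$. Since $y\cP_k\cap y'\cP_k=yy'\cP_{k-m}$, counting dimensions gives $y\cP_k+y'\cP_k=\cP_{k+m}$.
\end{proof}

\subsection{The cubic and the regular points}
The bracket $\wedge^2\wD\to D/\wD$ defines an equivariant function $T\colon P\to\Hom(\wedge^2X,Y)$. Give $X,Y,Z$ the degrees $-1,-2,-3$. Then $T(u)$ and \eqref{model} make $\mm$ a graded Lie algebra, namely the symbol of the flag $\wD\subset D\subset TM$.

\begin{proposition}\label{prop:cubic}
A map $T\colon\wedge^2X\to Y$, together with \eqref{model}, satisfies the Jacobi identity if and only if
\begin{equation}\label{cubic}
T(\ve_r,\ve_s)(t)=(r-s)F(r,s,t),
\end{equation}
where $F$ is a symmetric polynomial of degree at most $k-1$ in each variable, i.e.\ $F\in\mathrm{Sym}^3Y$.
\end{proposition}
\begin{proof}
The $\ve_r$ span $X$, and every skew map $T$ has the form \eqref{cubic} with $F$ symmetric in $r,s$ and of degree at most $k-1$ in each variable. The Jacobi identity says that the cyclic sum of $\zeta(t)(r-s)F(r,s,t)$ over $r,s,t$ vanishes for all $\zeta\in\cP_1$. Taking the form $\zeta$ that vanishes at $r$ gives $F(r,s,t)=F(t,r,s)$, so $F$ is symmetric. The converse holds because the cyclic sum of $\zeta(t)(r-s)$ is zero.
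\end{proof}

We call $F$ the \emph{cubic} of $D$. Let $\mn_F$ be the corresponding Lie algebra, and put $W_F=\mathrm{im}\,T=\spn\{F(r,s,\cdot)\}$. Thus $W_2=W_F$. We regard $W_j$ and $W$ as subspaces of $Y$ depending on $u\in P$.

Let $D_F$ be the left-invariant distribution $X\oplus Y$ on the simply connected group $\mathcal N_F$ of $\mn_F$. It satisfies (G1), its cubic is $F$, and it has $W=W_F$. For $F=1+(rst)^{k-1}$ we get $W=\spn\{1,t^{k-1}\}$. So (G3) holds, while $\wD$ generates a foliation of codimension $k-2$.

On the open set where $F\neq0$ we have $\wD^3+D=TM$, because $[X,y]=Z$ for $y\neq 0$. Hence on this set each $W_j$ is spanned by smooth sections. By Lemma \ref{lem:hankel}(2), the functions $b_j$ and $b=\min_j b_j$ are upper semicontinuous there. We call $q$ \emph{regular} if $F\neq0$ at $q$ and both $b_2$ and $b$ are constant near $q$. Regular points form an open dense subset of $\{F\neq0\}$. Under (G3) they are dense in $M$, and if $b_2\equiv0$ then every point is regular.

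\subsection{Stabilizers and the first prolongation}
Let $F\neq0$. Let $\mg_F\subset\mg$ be the annihilator of $T$, and let $\mh_F\subset\msl_2$ be the stabilizer of the line $\R F$. A central element of $\mg$ multiplies $T$ by $\beta-2\alpha$. Therefore $\mg_F$ acts faithfully on $Z$, and $\mg_F\cong\mh_F\oplus\R\delta$, where $\delta$ is the grading element. Put
\begin{gather*}
Q=r^2+s^2+t^2-rs-st-tr,\qquad R=\tfrac12(2r-s-t)(2s-t-r)(2t-r-s),\\
\Delta=(r-s)^2(s-t)^2(t-r)^2=\tfrac4{27}(Q^3-R^2).
\end{gather*}
Let $C_{2i}=Q^i$ and $C_{2i+3}=Q^iR$ for $i\geq0$, and let $C_n=0$ for all other integers $n$.

\begin{lemma}\label{lem:stab}
We have $\dim\mh_F\geq2$ if and only if, up to the action of $G$,
\begin{equation}\label{hw}
F=\Delta^j\Bigl(C_n+\sum_{i\geq1}\gamma_i\Delta^iC_{n-6i}\Bigr),\qquad j\geq0,\quad C_n\neq0,\quad 4j+n\leq k-1,
\end{equation}
with real $\gamma_i$. For such $F$ the space $W_F$ consists of all polynomials of degree at most $4j+n$. Moreover, $\mh_F=\msl_2$ if and only if $k\equiv1\pmod4$ and $F$ is a multiple of $\Delta^{(k-1)/4}$.
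\end{lemma}
\begin{proof}
A two-dimensional subalgebra of $\msl_2(\R)$ is conjugate to the algebra of affine changes of $t$. This algebra preserves $\R F$ exactly when $F$ is homogeneous and translation invariant. The translation invariant symmetric polynomials form the ring $\R[Q,R]$. Those of total degree $N$ have as a basis the nonzero products $\Delta^jC_{N-6j}$. Such a product has degree $N-2j$ in $t$, and these degrees are distinct. This gives \eqref{hw}, with $N=6j+n$.

The space $W_F$ is translation invariant, and the largest degree of its elements is $4j+n$. This determines it. Finally, the highest weight vector $F$ is $\msl_2$-invariant exactly when $2N=3(k-1)$. Together with $4j+n\leq k-1$, this forces $n=0$ and $4j=k-1$.
\end{proof}

\begin{proposition}\label{prop:prol}
Let $F\neq0$, and let $f$ consist of linear maps $f_1\colon X\to\mg_F$, $f_2\colon Y\to X$ and $f_3\colon Z\to Y$. Then $f[v,w]=[fv,w]+[v,fw]$ for all $v,w\in\mn_F$ if and only if $f=(0,\hat\phi,0)$ with $\phi\in\ma(W_F)$.
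\end{proposition}
\begin{proof}
The equation for pairs in $Y\times Y$ says that $f_2=\hat\phi$, by Lemma \ref{lem:hankel}(1). Let $A_r$ denote the action of $f_1(\ve_r)$ on $\cP_1=Z^*$ and on $\cP_k=X^*$. Regard $f_3\in Y\otimes\cP_1$ as a polynomial $\omega(r,t)$ of degree at most $1$ in $t$. The equations for $X\times Z$ and $X\times X$ become
\begin{align}
A_r\zeta&=\zeta(r)\,\omega(r,\cdot),&&\zeta\in\cP_1,\label{xz}\\
(r-s)\,\phi\bigl(F(r,s,\cdot)g\bigr)&=(A_sg)(r)-(A_rg)(s),&&g\in\cP_k.\label{xx}
\end{align}

Suppose that $f_3\neq0$. By \eqref{xz}, for generic $r$ the operator $A_r$ on $\cP_1$ has rank one and kills $t-r$. So $\mh_F$ contains a nonzero element fixing the point $r$, for all but finitely many $r$. Hence $\dim\mh_F\geq2$, and we may assume that $F$ is translation invariant and homogeneous of degree $N$.

The solutions $f$ form a $\mg_F$-module. So the space of the corresponding polynomials $\omega$ is invariant under translations and dilations. It therefore contains a nonzero homogeneous polynomial in $r-t$. Thus we may assume that $\omega=1$ or $\omega=r-t$.

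\emph{The case $\omega=r-t$.} The operators \eqref{xz} span $\msl_2$. So $F$ is a multiple of $\Delta^{(k-1)/4}$, and $F(r,r,t)=0$. Also $f_1(\ve_r)\in\msl_2$, so that $A_rg=(r-t)\bigl(kg+(r-t)g'\bigr)$. Dividing \eqref{xx} by $r-s$ and putting $s=r$ gives $0=-2kg(r)$ for all $g$, which is absurd.

\emph{The case $\omega=1$.} Now $A_r\zeta=(r-t)\zeta'+\zeta$. Hence $A_rg=(r-t)g'+\lambda g$ for some scalar $\lambda$, and $f_1(\ve_r)$ acts on $Y$ by $y\mapsto(r-t)y'+(\lambda-1)y$. It must annihilate the polynomial \eqref{cubic}, which has degree $N+1$. This gives $3\lambda=N+2$. Equation \eqref{xx} becomes
\begin{equation}\label{xx2}
\phi\bigl(F(r,s,\cdot)g\bigr)=\lambda\,\frac{g(r)-g(s)}{r-s}-g'(r)-g'(s).
\end{equation}
We have $F(r,r,t)=\gamma(t-r)^N$ for a constant $\gamma$. So for $s=r$ we get
\begin{equation}\label{xx3}
\gamma\,\phi\bigl((t-r)^Ng\bigr)=(\lambda-2)g'(r).
\end{equation}
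Take $g=t-r$, and then $g=(t-r)^2$, which is allowed since $k\geq2$. We obtain
\[
\gamma\,\phi\bigl((t-r)^{N+1}\bigr)=\lambda-2,\qquad \gamma\,\phi\bigl((t-r)^{N+2}\bigr)=0
\]
for all $r$. Differentiating the second identity in $r$ shows that $\lambda=2$. Thus $N=4$ and $F=\gamma Q^2$, so $\gamma\neq0$ and $k\geq5$. The powers $(t-r)^4$ span $W_F$, so by \eqref{xx3} the left-hand side of \eqref{xx2} vanishes. But for $g=t^3$ the right-hand side equals $-(r-s)^2$. This is a contradiction.

Hence $f_3=0$. Then $f_1=0$ by \eqref{xz}, since $\mg_F$ acts faithfully on $Z$. Now \eqref{xx} says that $\phi\in\ma(W_F)$.

Conversely, for such $\phi$ it remains to check the equation for $X\times Y$, namely $T(\ve_r,\hat\phi y)=0$. The value of this polynomial at $t$ is obtained by applying $\phi$, in the variable $s$, to $F(r,s,t)(r-s)y(s)$. It is zero because $F(r,\cdot,t)\in W_F$ by the symmetry of $F$.
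\end{proof}

\section{Construction of canonical frames}

An \emph{adapted frame} on $P$ is a linear map $v\mapsto E_v$ from $\mg\oplus\mm$ to vector fields on $P$ with the following properties. For $A\in\mg$ the field $E_A$ is the fundamental vector field. For $v$ in $X$, $Y$ or $Z$ the vector $\pi_*E_v(u)$ lies in $\wD$, $D$ or $TM$ respectively, and it represents the class $u(v)$. We fix bases of $\mg$, $X$, $Y$, $Z$ once and for all and declare them orthonormal.

\begin{theorem}\label{thm:frame}
Let $D$ satisfy (G1), let $k\geq2$, and let $q$ be a regular point. Over a neighborhood of $q$ there is a canonical family of adapted frames on $P$ with the following properties. The fields $E_v$, $v\in\mg\oplus X\oplus Z$, are the same for all frames of the family. The fields $E_y$, $y\in Y$, are determined up to the transformations
\begin{equation}\label{free}
E_y\mapsto E_y+E_{\hat\phi(y)},
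\end{equation}
where $\phi$ is a section of the bundle $\ma(W)$ of rank $b(q)$. Two germs of distributions at regular points are equivalent if and only if their families are locally equivalent at some points of the corresponding fibers.

In particular, if $b(q)=0$, the family is a single canonical frame. If $b_2\equiv0$, this frame is defined on all of $P$.
\end{theorem}

Let $\ms$ be the Lie algebra of germs at $q$ of infinitesimal symmetries of $D$. Fix $u\in\pi^{-1}(q)$, and let $F$ be the cubic at $u$.

\begin{corollary}\label{cor:sym}
At a regular point, lifting to $P$ identifies $\ms$ with the space of germs at $u$ of vector fields $\xi$ such that
\begin{equation}\label{lie}
[\xi,E_v]=0\quad(v\in\mg\oplus X\oplus Z),\qquad [\xi,E_y]=E_{\hat\phi(y)}\quad(y\in Y)
\end{equation}
for some section $\phi$ of $\ma(W)$. The values $\xi(u)$ form a space of dimension at most $2k+3+\dim\mg_F$. If $b(q)=0$, then the isotropy subalgebra $\ms^0\subset\ms$ embeds in $\mg_F$, and
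\begin{equation}\label{bound}
\dim\ms\leq 2k+3+\dim\mg_F .
\end{equation}
\end{corollary}

\noindent{\bf Proof of Theorem \ref{thm:frame}.}
Put $\hD=\pi_*^{-1}(D)$. Let $j\geq3$ be the least integer with $b_j(q)=b(q)$. By semicontinuity $b_j=b$ near $q$, so that $\ma(W_j)=\ma(W)$ there. If $b_2\equiv0$, then $j=3$ everywhere.

\smallskip
{\bf Step 1. The canonical lift of $\wD$.}
Give $\mg$ degree $0$. For an adapted frame define $c$ by $[E_v,E_w]=E_{c(v,w)}$. For homogeneous $v$ and $w$, all components of $c(v,w)$ have degree at least $\deg v+\deg w$. The component of this degree is $[v,w]$, meaning the bracket of $\mn_{F(u)}$ or the action of $\mg$. For $v,w\in\mm$ let $c^1(v,w)$ be the component of the next degree.

Any other adapted frame has the form $E'_v=E_{v+f(v)}$, where $f$ is a function on $P$ whose values are maps $\mm\to\mg\oplus\mm$ that raise the degree. Let $f^1=(f_1,f_2,f_3)$ be its part of degree one, with $f_1\colon X\to\mg$. The derivatives of $f$ enter $c'(v,w)$ only in degrees at least $\deg v+\deg w+2$. Therefore
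\[
c'^1(v,w)=c^1(v,w)+[f^1v,w]+[v,f^1w]-f^1[v,w],\qquad E'_xT=E_xT-f_1(x)\cdot T.
\]
So the pair $(c^1,\,x\mapsto E_xT)$ changes by $L_u(f^1)$, where $L_u$ is a linear map determined by $T(u)$. By Proposition \ref{prop:prol}, the kernel of $L_u$ has the constant dimension $b_2$, and $f_1=0$ on it.

We require the pair to be orthogonal to the image of $L_u$ at every $u$. Since $L_u$ has constant rank, smooth frames with this property exist. Any two of them have the same fields $E_x$, $x\in X$.

\smallskip
{\bf Step 2. The fields $E_z$.}
Let $\xi_1,\dots,\xi_n$ be the list of all iterated brackets of length at most $j$ of the fields from Step 1, where $x$ runs over the fixed basis of $X$. Vertical fields are Cauchy characteristics of $\pi_*^{-1}(\wD)$. Hence the vectors $\pi_*\xi_i(u)$ span $\wD^j$ at every point.

Let $z_i(u)\in Z$ be the class of $\xi_i$ modulo $\hD$. The $z_i$ span $Z$, because $\wD^3+D=TM$. For $z\in Z$ let $(a_i)$ be the solution of $\sum a_iz_i=z$ with the least Euclidean norm, and put $E_z=\sum a_i\xi_i$. These fields are smooth and canonical.

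\smallskip
{\bf Step 3. The canonical lift of $D$.}
For a section $\xi$ of $\hD$ put
\[
\rho(\xi)=\bigl(z\mapsto[\xi,E_z]\bmod\hD,\ \ \xi T\bigr)\in\mathfrak{gl}(Z)\oplus\Hom(\wedge^2X,Y).
\]
This expression is tensorial in $\xi$. We have $\rho(E_A)=(A|_Z,-A\cdot T)$, so $\rho$ is injective on vertical vectors. Let $\mathcal H\subset\hD$ consist of the vectors $\xi$ such that $\rho(\xi)$ is orthogonal to all $\rho(E_A)$. This is a canonical complement of the vertical distribution in $\hD$.

From now on we take all $E_x$ and $E_y$ in $\mathcal H$, while keeping the fields $\xi_i$ and $E_z$ already constructed. The new fields $E_x$ are canonical. The fields $E_y$ are determined up to a map $Y\to X$.

\smallskip
{\bf Step 4. The fields $E_y$.}
First we require that $[E_y,E_{y'}]\in\hD$ for all $y,y'$. By Lemma \ref{lem:hankel}(1) this can be achieved, and the remaining freedom is \eqref{free} with an arbitrary $\phi\in\cP_{2k-1}^*$. Write
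\[
\xi_i-E_{z_i}=E_{A_i}+E_{x_i}+E_{y_i},\qquad A_i\in\mg,\ x_i\in X,\ y_i\in Y.
\]
The $y_i$ span $W_j$. Transformation \eqref{free} leaves $y_i$ unchanged and replaces $x_i$ by $x_i-\hat\phi(y_i)$. We require $\sum|x_i|^2$ to be minimal at every point. The linear map $\phi\mapsto(\hat\phi(y_i))_i$ has kernel $\ma(W_j)=\ma(W)$, which has constant dimension. So smooth minimizers exist, and they differ exactly by sections of $\ma(W)$.

\smallskip
All normalizations are invariant, so an equivalence of distributions lifts to an equivalence of the families. Conversely, an equivalence of the families preserves the vertical distribution and $\hD$. Hence it descends to an equivalence of the distributions.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor:sym}.}
Lifts of symmetries satisfy \eqref{lie}. Conversely, a solution of \eqref{lie} projects to a symmetry, and it differs from the lift of this symmetry by a vertical solution $E_{A(u)}$. The first equation of \eqref{lie} shows that $A(u)$ acts trivially on $X$ and $Z$. So $A=0$.

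Lifts of symmetries annihilate $T$. Since $E_AT=-A\cdot T$, the differential of $T$ at $u$ has rank at least $5-\dim\mg_F$. This gives the bound on the values. Finally, a field commuting with a frame is determined by its value at one point. For an element of $\ms^0$ this value is $E_A$ with $A\in\mg_F$.\hfill$\Box$

\section{Symmetric models}

\begin{theorem}\label{thm:max}
Let $D$ satisfy (G1), let $k\geq2$, and let $q$ be a regular point with $b(q)=0$. Then $\dim\ms\leq\nu(k)$. Equality holds if and only if the germ of $D$ at $q$ is equivalent to $D_F$, where
\begin{enumerate}
\item $F=r+s+t$, if $k=2$;
\item $F=\Delta^{(k-1)/4}$, if $k\equiv1\pmod 4$;
\item $F$ is one of the polynomials \eqref{hw} with $4j+n=k-1$, for all other $k$.
\end{enumerate}
Distinct polynomials in this list give nonequivalent distributions.
\end{theorem}

All these models satisfy (G2), so they are the models of \cite{KZ}. The invariant $w_D$ of that paper equals $2j+1$, and the $\gamma_i$ are the parameters counted there. For $k=3,4,6$ the unique models are given by $Q$, $R$ and $QR$. For $k=8$ the two models are given by $Q^2R$ and $\Delta R$.

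\begin{theorem}\label{thm:sharp}
If $W_F\neq0$ has a base point, then the symmetry algebra of $D_F$ is infinite-dimensional. Consequently, for a nonzero subspace $W_0\subset\cP_{k-1}$ the following are equivalent:
\begin{enumerate}
\item $W_0$ has no base points;
\item $\dim\ms<\infty$ for every distribution satisfying (G1) and every regular point $q$ at which $W(q)$ is equivalent to $W_0$ under $G$.
\end{enumerate}
\end{theorem}

We start with the case of equality in \eqref{bound}.

\begin{lemma}\label{lem:flat}
If $b(q)=0$ and equality holds in \eqref{bound}, then the germ of $D$ is equivalent to $D_F$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:sym}, $\ms$ is transitive and $\ms^0\cong\mg_F$. So $\ms^0$ has a central element that acts as $\delta$ on the graded tangent space. Its adjoint action on $\ms$ has the eigenvalues $0,-1,-2,-3$. Let $\ms^0,\ms^{-1},\ms^{-2},\ms^{-3}$ be the generalized eigenspaces.

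Then $\mn=\ms^{-1}\oplus\ms^{-2}\oplus\ms^{-3}$ is a graded subalgebra complementary to $\ms^0$. The values at $q$ of $\ms^{-1}$ and $\ms^{-1}\oplus\ms^{-2}$ are $\wD(q)$ and $D(q)$. So, locally, $\wD\subset D$ is the corresponding left-invariant flag on the group of $\mn$. The symbol of this flag is $\mn$, and hence $\mn\cong\mn_F$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:max}.}
The symmetry algebra of $D_F$ contains $\mg_F\ltimes\mn_F$. So the listed models attain $\nu(k)$. In case (3) the list is nonempty, since we may take $j=0$.

{\bf 1) The case $k\geq3$.} By Lemma \ref{lem:stab}, $2k+3+\dim\mg_F\leq\nu(k)$, so the bound follows from \eqref{bound}. If it is attained, then $D$ is equivalent to $D_F$ by Lemma \ref{lem:flat}, and $\dim\mh_F$ is as large as possible. Moreover $W_F=W$ has no base point at $t=\infty$, so $4j+n=k-1$ in \eqref{hw}.

If two models from (3) are equivalent, their cubics are related by an element of $G$ that normalizes the affine algebra. This element induces an affine change of $t$. So the cubics are proportional, and hence equal.

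{\bf 2) The case $k=2$.} Here $F$ is the polarization of a binary cubic. If its roots are distinct, then $\mh_F=0$. If it has exactly one double root, then $F$ is equivalent to $r+s+t$ and $\dim\mh_F=1$. In both cases \eqref{bound} and Lemma \ref{lem:flat} give the claim. It remains to show that $\dim\ms\leq8$ when $F$ is equivalent to $1$ at $q$. By regularity, $F$ is then equivalent to $1$ near $q$. Suppose that $\dim\ms\geq9$.

The kernel of $T$ is a Cauchy characteristic line field of $\wD$. So $\wD^2$ and $\wD^3$ have ranks $4$ and $6$, and $\wD^3\cap D=\wD^2$. The bracket $\wD\times\wD^3\to TM/\wD^3$ defines a tensor $S\colon X\times Z\to Y/W_F$ that vanishes on $\ker T\times Z$. Since $b=0$, it does not vanish on any open set. Moving $q$ slightly, we may assume that $S\neq0$ at $q$; the frame shows that this does not decrease $\dim\ms$.

The element $\delta$ does not preserve $S$. So $\ms^0$ is a two-dimensional subalgebra of $\mg_F$ not containing $\delta$, and $\ms$ is transitive. Thus $\ms^0=\spn\{e,H\}$, where $[H,e]=-2e$ and $e$ acts as $\partial_t$. Choose a basis $x_0$, $x_1=ex_0$, $x_2=ex_1$ of $X$ with $H$-weights $\mu,\mu-2,\mu-4$. Then $x_2$ spans $\ker T$. Put
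\[
y=[x_0,x_1],\qquad z=[x_0,y],\qquad n=[x_1,y].
\]
The Jacobi identity gives $S(x_1,z)=S(x_0,n)$. Invariance under $e$ gives $S(x_1,z)+S(x_0,n)=0$ and $S(x_1,n)=0$. Hence $S(x_0,z)\neq0$. The weight of $Y/W_F$ is $2\mu$, so $4\mu-2=2\mu$ and $\mu=1$.

Now choose $x_0\in\ms$ of weight $1$ with nonzero value in $\wD(q)$. Define $x_1,x_2,y,z,n\in\ms$ by the same formulas, and put $w=[x_0,z]$. Then $H,e,x_0,x_1,x_2,y,z,n,w$ is a basis of $\ms$, with weights $0,-2,1,-1,-3,0,1,-1,2$. By weights,
\[
[x_1,x_2]=[x_0,w]=0,\qquad [x_0,x_2]=\alpha e,\qquad [e,w]=\beta y+\gamma H
\]
for some constants $\alpha,\beta,\gamma$. The Jacobi identity gives successively
\begin{gather*}
[e,y]=\alpha e,\qquad [x_2,y]=-\alpha x_2,\qquad [e,z]=n-\alpha x_1,\\
[x_2,z]=-2\alpha^2e,\qquad [x_2,w]=-\alpha n+3\alpha^2x_1 .
\end{gather*}
Therefore
\[
0=\ad_e^2[x_0,w]=(2\beta-\alpha)n+(3\alpha^2-\alpha\beta)x_1 .
\]
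So $\alpha=0$ and $[x_2,w]=0$. But the value of $w$ lies in $D\setminus\wD^2$, so it represents a form that does not vanish at $\infty$. Since $x_2$ is evaluation at $\infty$, \eqref{model} gives $[x_2,w]\neq0$. This contradiction completes the proof.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:sharp}.}
Let $h$ be the greatest common divisor of $W_F$. We may assume that $\infty$ is not a root of $h$. Put $\mathcal A=\R[t]/(h)$. Consider the linear map $\mn_F\to\mathcal A$ that is zero on $X\oplus Z$ and is reduction modulo $h$ on $Y$. It is onto, and it vanishes on $[\mn_F,\mn_F]=W_F\oplus Z$. So it integrates to a homomorphism $\sigma\colon\mathcal N_F\to\mathcal A$.

For $0\neq\psi\in\mathcal A^*$ and $n\geq1$, let $V_n$ be the vector field whose components $x_n\in X$ and $z_n\in Z$ in the left-invariant frame are
\[
x_n(g)=n\,\psi(g\sigma^{n-1}),\qquad z_n(\zeta)=\psi(\zeta\sigma^n),
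\]
and whose $Y$-component is zero. Let $v=x+y$ be a left-invariant section of $D_F$. Then $v\sigma=y \bmod h$. The $Z$-component of $[V_n,v]$ is $[x_n,y]-v(z_n)$, which is zero by \eqref{model}. So $V_n$ is a symmetry. The $V_n$ are linearly independent, since $z_n(1)$ is a nonzero homogeneous polynomial of degree $n$ in $\sigma$.

If $y_1,\dots,y_m$ is a basis of $W_0$, then $W_0=W_F$ for $F=\sum y_i(r)y_i(s)y_i(t)$. Hence (2) implies (1). The converse is \eqref{bound}.\hfill$\Box$

\section{Distributions with base points}

In this section distributions and symmetries are real analytic, and $M$ is connected.

\begin{theorem}\label{thm:base}
Let $D$ satisfy (G1), let $k\geq2$, and suppose that $\wD$ is not integrable. At every point $q$ of an open dense subset of $M$ the following holds. If $b=b(q)>0$ and $\dim\ms<\infty$, then
\begin{enumerate}
\item $\dim\ms\leq2k+6+b(b+1)/2$;
\item $\dim\ms\leq2k+6+\lfloor2b/3\rfloor$, provided that the base points are simple.
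\end{enumerate}
On the other hand, for every $k\geq4$ there is such a distribution with $k-1$ simple base points for which, at every point,
\begin{equation}\label{lower}
k+3+5\lfloor(k-1)/3\rfloor\leq\dim\ms<\infty .
\end{equation}
\end{theorem}

Since $b\leq k-1$, we obtain the following.

\begin{corollary}
Let $k\geq4$. Among distributions satisfying (G1) with nonintegrable $\wD$ and simple base points, the largest finite value of $\dim\ms$ at generic points lies between $8k/3-2$ and $8k/3+6$. It exceeds $2k+7$ for all $k\geq13$.
\end{corollary}

We use the Cartan--K\"ahler theorem in the following form \cite{BCG}. If a linear analytic system has an involutive nonzero symbol and its first prolongation projects onto it, then its germs of solutions form an infinite-dimensional space. The systems in the next lemma are of the type studied by Darboux; see \cite{BJK} for their integrability theory.

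\begin{lemma}\label{lem:darboux}
Let $v_1,\dots,v_n$ be a holomorphic frame on a connected manifold. Consider a system for functions $U^1,\dots,U^m$ that consists of finitely many equations $\ell(U)=0$ and of the equations
\[
v_\beta U^\alpha=L^\alpha_\beta(U)\qquad\text{for all }(\alpha,\beta)\notin\{(1,1),\dots,(b,b)\}.
\]
Here $\ell$ and $L_\beta^\alpha$ are linear forms with meromorphic coefficients. Then at each point outside a proper analytic subset one of the following holds: the germs of solutions form an infinite-dimensional space, or those that vanish at the point form a space of dimension at most $2b/3$.
\end{lemma}
\begin{proof}
We use induction on $b$ and, for fixed $b$, on $m$. For $b=0$ a solution is determined by its value. Let $b>0$, and put $p_i=v_iU^i$ for $i\leq b$. Consider the identities
\begin{equation}\label{compat}
v_\beta v_\gamma U^\alpha-v_\gamma v_\beta U^\alpha=[v_\beta,v_\gamma]U^\alpha,\qquad\beta\neq\gamma .
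\end{equation}
For $\alpha=\gamma=i\leq b$ they express $v_\beta p_i$, $\beta\neq i$, as a linear form in $U$ and $p_i$. If neither $(\alpha,\beta)$ nor $(\alpha,\gamma)$ is an excluded pair, then \eqref{compat} is a linear relation among $U$ and at most three of the $p_i$, namely $p_\alpha,p_\beta,p_\gamma$.

Suppose first that all these relations and all the equations $\ell(U)=0$ are trivial. Then the first prolongation projects onto the system. The symbol has Cartan characters $(b,0,\dots,0)$, and its prolongation has dimension $b$. So the symbol is involutive, and the space of solutions is infinite-dimensional.

Suppose next that the system implies a relation
\begin{equation}\label{rel}
\sum_{i\in I}c_ip_i=\ell(U),\qquad 1\leq|I|\leq3,\quad c_i\not\equiv0 .
\end{equation}
Differentiating it along $v_i$, $i\in I$, expresses $v_ip_i$ through $U$ and the $p_l$ with $l\in I$. Adjoin these $p_l$ to the unknowns. We get an equivalent system of the same type with $b-|I|$ excluded pairs. For solutions with $U=0$ at the given point, \eqref{rel} confines the values of the $p_i$, $i\in I$, to a space of dimension $|I|-1\leq2|I|/3$. The claim follows by induction.

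In the remaining case the system implies a nontrivial relation $\ell(U)=0$. If it involves some $U^i$ with $i\leq b$, then differentiating along $v_i$ gives \eqref{rel} with $I=\{i\}$. Otherwise we use it to express one unknown $U^\alpha$, $\alpha>b$, through the other unknowns with indices greater than $b$. The differential equations for $U^\alpha$ then become algebraic, and $m$ decreases.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:base}.}
We may assume that $q$ is regular. Since $b>0$, Lemma \ref{lem:stab} gives $\dim\mg_F\leq3$. By Corollary \ref{cor:sym}, the values at $u$ of the solutions of \eqref{lie} form a space of dimension at most $2k+6$. It remains to bound the space of solutions that vanish at a generic point $u$.

\smallskip
{\bf Step 1. Arbitrary base points.}
By the Cartan--Kuranishi prolongation theorem \cite{BCG}, on an open dense set the $n$-jets of solutions of \eqref{lie} form vector bundles $\mathcal R_n$ for all $n$. Let $\Sigma_n$ be the kernel of $\mathcal R_n\to\mathcal R_{n-1}$. Then $\Sigma_1\subset\ma(W)$, and $\Sigma_{n+1}$ is contained in the prolongation of $\Sigma_n$.

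Choose $y_0\in Y$ that vanishes at no base point. By Lemma \ref{lem:hankel}(2), the map $\phi\mapsto\hat\phi(y_0)$ is injective on $\ma(W)$. So contraction with $E_{y_0}$ is injective on every $\Sigma_n$. Thus $\Sigma_n$ has Cartan characters $(\dim\Sigma_n,0,\dots,0)$, and $\dim\Sigma_{n+1}\leq\dim\Sigma_n$.

If equality holds with $\Sigma_n\neq0$, then $\Sigma_n$ is involutive by Cartan's test. Moreover the prolongation of $\mathcal R_n$ is $\mathcal R_{n+1}$, which projects onto $\mathcal R_n$. So $\dim\ms=\infty$. Otherwise the dimensions of the $\Sigma_n$, $n\geq1$, decrease strictly until they vanish. Their sum is then at most $b(b+1)/2$. This proves (1).

\smallskip
{\bf Step 2. Simple base points.}
We complexify. Near a generic point of $P$ the base points $r_1,\dots,r_b$ are analytic functions, and lifted symmetries annihilate them. The space $\ma(W)$ is spanned by the evaluations at the $r_i$. So the maps $\hat\phi$ in \eqref{lie} have the form $y\mapsto\sum\phi_i\,y(r_i)\ve_{r_i}$.

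Choose bases of $X$ and $Y$, depending analytically on $r_1,\dots,r_b$, as follows. The first contains $\ve_{r_1},\dots,\ve_{r_b}$. The second consists of forms $y_1,\dots,y_b$ with $y_i(r_l)=\delta_{il}$ and of forms vanishing at all $r_l$. Let $(v_\beta)$ be the corresponding frame on $P$, numbered so that $v_i=E_{y_i}$ and $v_{b+i}=E_{\ve_{r_i}}$ for $i\leq b$. Then \eqref{lie} is equivalent to
\begin{equation}\label{lie2}
\xi r_i=0,\qquad[\xi,v_i]\in\C v_{b+i}\quad(i\leq b),\qquad[\xi,v_\beta]=0\quad(\beta>b).
\end{equation}
This is a system as in Lemma \ref{lem:darboux} for the components of $\xi$, with $U^i$ the coefficient of $v_{b+i}$ for $i\leq b$. The lemma gives (2).

\smallskip
{\bf Step 3. The example.}
Let $b=k-1=3m+l$ with $0\leq l\leq2$, and let $B=SO(3)^m\times\R^l$. Let $\eta_1,\dots,\eta_{3m}$ be the standard left-invariant coframes of the factors $SO(3)$. Put $\eta_{3m+i}=d\tau_i+\eta_1$, where the $\tau_i$ are coordinates on $\R^l$. Let $(e_i)$ be the dual frame. The property we need is
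\begin{equation}\label{nonint}
\text{for each $i$ there are $i',i''\neq i$ with } d\eta_i(e_{i'},e_{i''})\neq0 .
\end{equation}
Fix distinct real numbers $\lambda_1,\dots,\lambda_b$. Let $M=B\times\R^{b+5}$, with coordinates $\alpha,\beta,\gamma,z_1,z_2,\mu_1,\dots,\mu_b$ on the second factor. Define $D$ as the common kernel of
\[
\theta_1=dz_1-\alpha\,d\gamma+\tfrac12\alpha^2d\beta-\sum_{i=1}^b\mu_i\eta_i,\qquad
\theta_2=dz_2+\gamma\,d\beta-\sum_{i=1}^b(\lambda_i\mu_i+\alpha)\eta_i .
\]
Put $\eta_0=d\gamma-\alpha\,d\beta$. Modulo the products $\eta_i\wedge\eta_{i'}$ we have
\[
-d\theta_1\equiv d\alpha\wedge\eta_0+\sum d\mu_i\wedge\eta_i,\qquad
-d\theta_2\equiv d\beta\wedge\eta_0+\sum(\lambda_i\,d\mu_i+d\alpha)\wedge\eta_i .
\]
Let $h=\prod(t-\lambda_i)$ and $h_i=h/(t-\lambda_i)$. Since $th_i=h+\lambda_ih_i$, these two forms are the components of \eqref{model} under the identifications
\[
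y=\eta_0h+\sum\eta_ih_i,\qquad x(h)=d\alpha,\quad x(th)=d\beta,\quad x(h_i)=d\mu_i .
\]
By Lemma \ref{lem:hankel}(1), the omitted products can be removed by changing the complement of $X$. So (G1) holds, and $\wD$ is given in $D$ by $\eta_0=\dots=\eta_b=0$. It is tangent to the fibers of $M\to B$, and $d\eta_0=-d\alpha\wedge d\beta$. Hence $W_2=W=\R h$. Thus all points are regular, with $b$ simple real base points.

We show that $\ms$ is finite-dimensional, using \eqref{lie2}. Each $v_i$, $i\leq b$, projects to a nonzero multiple of $e_i$ on $B$. All other $v_\beta$ project to zero; for the fields $E_z$ this holds because they are combinations of brackets of lifts of $\wD$. By \eqref{nonint}, the field $[v_{i'},v_{i''}]$ has a nonzero component along $v_i$. So \eqref{compat}, applied to $U^i$ and the pair $v_{i'},v_{i''}$, gives a relation \eqref{rel} in which $c_i$ vanishes nowhere. As in the proof of Lemma \ref{lem:darboux}, all derivatives of all $p_i$ are then linear forms in $U$ and $p$. Hence $\dim\ms<\infty$.

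Finally we exhibit symmetries. The left translations of $B$ give $b$ of them, and $\partial_\beta$ and $\partial_\gamma-\beta\partial_{z_2}$ give two more. Further, if functions $f,g$ on $B$ satisfy
\begin{equation}\label{web}
e_i(g-\lambda_if)=0,\qquad i=1,\dots,b,
\end{equation}
then $f\partial_{z_1}+g\partial_{z_2}+\sum(e_if)\partial_{\mu_i}$ preserves $\theta_1$ and $\theta_2$. Constants give two solutions of \eqref{web}.

Let $o_1,o_2,o_3$ be the columns of a matrix in the first factor $SO(3)$, so that $e_io_i=0$. For a traceless symmetric $3\times3$ matrix $S$ put $w_i=\langle So_i,o_i\rangle$. Then $e_iw_i=0$ and $w_1+w_2+w_3=0$. Therefore the three equations
\[
(\lambda_2-\lambda_3)(g-\lambda_1f)=w_1,\quad(\lambda_3-\lambda_1)(g-\lambda_2f)=w_2,\quad(\lambda_1-\lambda_2)(g-\lambda_3f)=w_3
\]
are consistent and define a solution of \eqref{web}. In this way each factor $SO(3)$ contributes a five-dimensional space of solutions. These consist of functions with mean zero on that factor, so the $m$ spaces and the constants are independent. Altogether $\dim\ms\geq b+4+5m$, which is \eqref{lower}.\hfill$\Box$

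\end{document}
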